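# Almost-Poisson brackets for underactuated mechanical systems and the existence problem of energy shaping

Claude

*Autonomous unpublished manuscript*

**Abstract.** Energy shaping seeks a feedback that turns an underactuated mechanical system into a mechanical system with gyroscopic forces whose energy has a minimum at a given equilibrium. We show that linear controllability guarantees such a feedback for all analytic systems with $s$ unactuated degrees of freedom if and only if $s\le2$. For systems with $m$ actuators, described by almost-Poisson brackets of nonholonomic type, the exact threshold for generic solvability is $6ms\ge(s-1)(s^2+s+6)$. We also prove that every linearly controllable analytic system can be shaped after adding $s(s+1)/2$ virtual rotors.

## 1 Introduction

Energy shaping is a standard method for stabilising underactuated mechanical systems. It was developed as the method of controlled Lagrangians [3] and as interconnection and damping assignment [18]; see [6] for their equivalence. It requires solving a nonlinear system of partial differential equations, the *matching equations*. Their solvability has been studied in [2, 7, 12, 13], and [16] lists open problems.

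The basic question is whether a solution exists whenever the linearised system is controllable. The answer is affirmative for linear systems and for analytic systems with one degree of underactuation (Chang [5]; see also Gharesifard [11]). Ng, Chang and Labahn [17] treated two degrees of underactuation with at least four degrees of freedom. To the best of our knowledge, the question has remained open for three degrees of freedom with one actuator and for all higher degrees of underactuation.

### 1.1 Gyroscopic brackets and rotors

García-Naranjo, Marrero, Martín de Diego and Petit Valdés [9] describe nonholonomic systems with gyroscopic terms by a bracket on a dual bundle $\mathcal D^*$, obtained by metric projection. The bracket of two momenta is affine in the momenta, and the Jacobi identity is not required. Following [10], this block may be modified by a 3-form without changing the dynamics. Their gyroscopic terms arise by eliminating internal rotors through a partial Legendre transformation.

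Similar brackets appear in control. Once the momentum block is free, energy shaping becomes a single conservation law on $\mathcal D^*$. Brackets of this type also form the class in which our threshold is exact. Finally, adding rotors removes all obstructions, by a construction that also involves a partial Legendre transformation.

### 1.2 The almost-Poisson formulation

We work near $q=0$ in $\mathbb R^n$, where $n=s+m$ and $s,m\ge1$. Indices $a,b,c$ run from $1$ to $s$, Greek indices from $s+1$ to $n$, and $i,j,k$ from $1$ to $n$. Repeated indices are summed.

Let $\{e_i\}$ be a frame, orthonormal for the kinetic energy, such that the $e_a$ span the annihilator $\mathcal D$ of the control forces. Write $\dot q=w_ie_i$ with $w=(p,v)\in\mathbb R^s\times\mathbb R^m$. The energy is $H=\frac12|w|^2+V(q)$, with $dV(0)=0$, and the bracket is
$$\{q^i,q^j\}=0,\qquad \{q^i,w_j\}=e_j(q^i),\qquad \{w_i,w_j\}=-\Gamma_{ijk}w_k .$$
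Here $\Gamma_{ijk}=\langle[e_i,e_j],e_k\rangle+T_{ijk}$, and $T_{ijk}(q)$ is skew in $i,j$. The equations of motion are
$$\dot q=w_ie_i,\qquad \dot w_i=-e_iV-\Gamma_{ijk}w_jw_k+u_i,\qquad u_a=0, \tag{1.1}$$
and the $u_\alpha$ are the controls.

We denote by $\mathcal C$ the class of all such systems. It contains the reduced equations of nonholonomic Chaplygin systems [8]. The subclass $\mathcal C_0$ where $T=0$ consists of the ordinary Lagrangian systems.

**Definition.** The system is *shapable* if there are

- a function $\hat H=\frac12\hat g_q(w,w)+U(q)$, with $\hat g$ positive definite and $U$ having a nondegenerate minimum at $0$,
- a feedback $u(q,w)$, and
- an almost-Poisson bracket with $\{q^i,q^j\}=0$, $\{q^i,w_j\}$ independent of $w$, and $\{w_i,w_j\}$ affine in $w$,

all smooth near $q=0$, such that the closed loop is the almost-Hamiltonian vector field of $\hat H$.

Let $P=(e_be_aV(0))$ and $G=(e_\alpha e_aV(0))$ be the $s\times s$ and $s\times m$ blocks of the Hessian of $V$. By the Hautus test, (1.1) is linearly controllable if and only if the pair $(P,G)$ is controllable.

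We say that a statement holds for a *generic* system of a class if, for some $r$, it holds whenever the $r$-jet of $(e,V,T)$ at $0$ lies outside a closed, nowhere dense, semialgebraic set.

### 1.3 Summary of results

**Theorem 1.1.** *An analytic, linearly controllable system with $\operatorname{rank}G\ge s-1$ and $6m\ge s(s+1)$ is shapable. In particular, every analytic, linearly controllable system with $s\le2$ is shapable.*

**Theorem 1.2.**

1. *If $6ms\ge(s-1)(s^2+s+6)$, a generic analytic system of $\mathcal C$, or of $\mathcal C_0$, is shapable.*
2. *If $6ms<(s-1)(s^2+s+6)$, a generic smooth system of $\mathcal C$ with $P<0$ is not shapable.*
3. *If $2ms<(s-1)(s+2)$, a generic smooth system of $\mathcal C_0$ with $P<0$ is not shapable.*

The least number of actuators allowed by part 1 is as follows.

| $s$ | 1 | 2 | 3 | 4 | 5 | 6 | 7 | 8 |
|---|---|---|---|---|---|---|---|---|
| $m$ | 1 | 1 | 2 | 4 | 5 | 7 | 9 | 12 |

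Linear controllability is generic, every jet is realised by polynomial data, and part 3 applies to $m=1$ for all $s\ge3$. Hence *linear controllability implies shapability for all analytic Lagrangian systems with $s$ degrees of underactuation if and only if $s\le2$.*

By *adding $N$ rotors* we mean adding fully actuated, decoupled coordinates $z\in\mathbb R^N$ with kinetic energy $\frac12|\dot z|^2$. The controller can simulate them, so this is a form of dynamic feedback.

**Theorem 1.3.** *Every analytic, linearly controllable system becomes shapable after adding $s(s+1)/2$ rotors.*

For general port-Hamiltonian targets, dynamic extension gives no advantage [1]. Theorems 1.2 and 1.3 show that it does for mechanical targets.

All results are local. Within $\mathcal C_0$ we do not decide the generic behaviour between the bounds in parts 1 and 3 of Theorem 1.2. The first such case is $(s,m)=(4,3)$.

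### 1.4 Structure of the paper

Section 2 reduces the problem to one equation on $\mathcal D^*$. Section 3 shows that suitable approximate solutions can be corrected to exact ones, and Section 4 constructs them. The obstructions are proved in Section 5, rotors are treated in Section 6, and Section 7 gives an example.

## 2 The matching equation on $\mathcal D^*$

### 2.1 Reduction

The $p_a$ are linear coordinates on $\mathcal D^*$. Projecting (1.1) gives equations that do not contain $u$:
$$\dot q=p_ae_a+v_\alpha e_\alpha,\qquad \dot p=-f(q)+Q(p,v), \tag{2.1}$$
where $f_a=e_aV$ and $Q_a=-\Gamma_{ajk}w_jw_k$.

Let $\mathcal E$ be the space of even polynomials in $p$ of degree at most $2$, and $\mathcal O$ the space of odd polynomials of degree at most $3$. A *pair* $(F,A)$ consists of an $\mathcal E$-valued function
$$F=k+U,\qquad k=\tfrac12\,p\cdot K(q)p,\qquad U=U(q),$$
and an $m\times s$ matrix $A(q)$. The pair is *positive* if $K(0)>0$, $dU(0)=0$ and $d^2U(0)>0$.

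Imposing the nonholonomic constraint $v=Ap$ in (2.1) gives the vector field
$$X=Y_p+(Q(p,Ap)-f)\cdot\partial_p,\qquad Y_p=p_ae_a+(Ap)_\alpha e_\alpha .$$
Put $\mathcal M(F,A)=XF$. This function takes values in $\mathcal O$, and its cubic and linear parts are
$$\mathcal K=Y_pk+Kp\cdot Q(p,Ap),\qquad \mathcal P=Y_pU-Kp\cdot f .$$

Versions of the next statement appear in [5, 7, 13].

**Proposition 2.1.** *The system is shapable if and only if $\mathcal M(F,A)=0$ for some positive pair.*

*Proof.* Suppose the system is shapable. Completing the square, $\hat H$ is the sum of a function $F$ and a positive quadratic form in $v-Ap$, where $(F,A)$ is a positive pair. The closed loop conserves $\hat H$. At points where $v=Ap$, the derivative of $\hat H$ is $XF$ for every $u$. Hence $XF=0$.

Conversely, let $\hat H=F+\frac12|v-Ap|^2$. Its derivative along (1.1) is $R+u\cdot(v-Ap)$, where $R$ is odd of degree at most $3$ in $w$ and vanishes for $v=Ap$. Thus $R=-u\cdot(v-Ap)$ for some $u$ that is even of degree at most $2$ in $w$. This feedback conserves $\hat H$.

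Let $\hat w=\partial\hat H/\partial w$ and define the matrix $\varrho(q)$ by $\dot q=\varrho\hat w$. Write $\dot w=-\varrho^T\partial_q\hat H+\mathcal J$. Then $\mathcal J$ is even of degree at most $2$, and conservation gives $\hat w\cdot\mathcal J=0$. So $\mathcal J_i=S_{ijk}\hat w_j\hat w_k$, where $S$ is symmetric in $j,k$ and has zero cyclic sum. The bracket
$$\{q^i,q^j\}=0,\qquad\{q^i,w_j\}=\varrho_{ij},\qquad\{w_i,w_j\}=\tfrac23(S_{ijk}-S_{jik})\hat w_k$$
therefore generates the closed loop. ∎

**Remark 2.2.** The last block may be changed by $\Lambda_{ijk}\hat w_k$ for any 3-form $\Lambda$. These are the gauge transformations of [9]. For a linearly controllable system, adding the damping $-(v-Ap)$ makes the equilibrium exponentially stable, by LaSalle's principle applied to the linearisation.

### 2.2 Local expressions at the equilibrium

Choose coordinates $q=(x,y)$ with $e_i(0)=\partial/\partial q^i$, so that $f=Px+Gy+O(|q|^2)$. Numerical subscripts on $k,K,U,A,\mathcal K,\mathcal P$ denote homogeneous Taylor components in $q$. The following linear result is known [5].

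**Lemma 2.3.** *Let $(P,G)$ be controllable. There is a positive pair $(k_0+U_2,A_0)$ with $\mathcal P=O(|q|^2)$ such that $P+GA_0$ has eigenvalues $1^2,2^2,\dots,s^2$. Moreover,*
$$B_\alpha(p):=d^2U_2(Y_p(0),e_\alpha(0))=(G^TK_0p)_\alpha .$$

*Proof.* Pole placement gives $A_0$. Write $P+GA_0=SLS^{-1}$ with $L$ diagonal, and take $K_0=(SS^T)^{-1}$. Then $K_0(P+GA_0)$ is symmetric and positive definite.

In the coordinates $(x,t)$, where $t=y-A_0x$, we have $Y_p(0)=p\cdot\partial_x$ and $e_\alpha(0)=\partial_{t_\alpha}$. For large $M$, the function
$$U_2=\tfrac12\,x\cdot K_0(P+GA_0)x+x\cdot K_0Gt+\tfrac M2|t|^2$$
has all the required properties. ∎

## 3 From approximate to exact solutions

In this section the system is analytic. We invert the linearised equation with a loss of derivatives and then iterate, as in the isometric embedding problem (see [14]).

### 3.1 The linearised equation

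Define the $\mathcal E$-valued functions
$$F_\alpha=e_\alpha F+Kp\cdot\frac{\partial Q}{\partial v_\alpha}(p,Ap).$$
The derivative of $\mathcal M$ is
$$\mathcal M'(\delta F,\delta A)=X\delta F+(\delta A\,p)_\alpha F_\alpha .$$
The coefficient $e_\alpha U$ of $\delta A$ in the linear part vanishes at the equilibrium, so the equation appears to be singular there. The following substitution removes the singularity.

Let $\tilde F$ be $\mathcal E$-valued, let $\varphi_\alpha$ be functions of $q$, and let $\ell_\alpha$ be linear forms in $p$ depending on $q$. Put
$$\delta F=\tilde F+\varphi_\alpha F_\alpha,\qquad(\delta A\,p)_\alpha=\ell_\alpha-Y_p\varphi_\alpha. \tag{3.1}$$
Since $X\varphi_\alpha=Y_p\varphi_\alpha$, the derivatives of $\varphi$ cancel:
$$\mathcal M'(\delta F,\delta A)=X\tilde F+\ell_\alpha F_\alpha+\varphi_\alpha XF_\alpha. \tag{3.2}$$

For a hyperplane $\Sigma\subset\mathbb R^s$, let $\mathcal O(\Sigma)$ be the space of odd polynomials of degree at most $3$ on $\Sigma$. We call a pair *regular* if, for some $\Sigma$, the linear map
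$$(\ell,\varphi)\longmapsto(\ell_\alpha F_\alpha+\varphi_\alpha XF_\alpha)\big|_{q=0,\;p\in\Sigma} \tag{3.3}$$
is onto $\mathcal O(\Sigma)$. This condition involves only the 2-jet of $F$ and the 1-jet of $A$.

### 3.2 Estimates

For $0<\theta,\rho\le1$ we use the majorant norms (compare [19])
$$\Big\|\sum_\nu h_\nu q^\nu\Big\|_\rho=\sum_\nu|h_\nu|\,\frac{\nu!}{|\nu|!}\,\theta^{\nu_1}\rho^{|\nu|}.$$
They are submultiplicative, because multinomial coefficients are supermultiplicative. A series converges near $0$ if and only if its norm is finite for some $\rho>0$.

Let $I$ denote integration in $q^1$ from $q^1=0$. Checking on monomials gives, for $\rho'<\rho$,
$$\|Ih\|_\rho\le\theta\rho\|h\|_\rho,\qquad\|\partial_jIh\|_\rho\le\theta\|h\|_\rho\ \ (j\ne1),\qquad\|\partial_jh\|_{\rho'}\le\frac{\|h\|_\rho}{\theta(\rho-\rho')}. \tag{3.4}$$
For a pair $\mathbf u=(F,A)$, let $\|\mathbf u\|'_\rho$ be the sum of the norms of its components and of their derivatives of order at most $2$.

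**Lemma 3.1.** *Let $\mathbf u_*$ be an analytic regular pair. In suitable linear coordinates there are $\theta,\rho_0,\kappa,C>0$ with the following property. If $\rho\le\rho_0$, $\|\mathbf u-\mathbf u_*\|'_\rho\le\kappa$, and $h$ is $\mathcal O$-valued with $\|h\|_\rho<\infty$, then $\mathcal M'(\mathbf u)\delta=h$ has a solution $\delta=(\delta F,\delta A)$ with*
$$\|\delta\|'_{\rho'}\le C(\rho-\rho')^{-3}\|h\|_\rho\qquad(\rho'<\rho).$$
*If $h=O(|q|^N)$, then $\delta F=O(|q|^N)$ and $\delta A=O(|q|^{N-1})$.*

*Proof.* Rotate the $e_a$ and the coordinates $x$ by a constant matrix so that $\Sigma=\{p_1=0\}$. Choose a subspace $Z$ of vectors $(\ell,\varphi)$ that (3.3) maps isomorphically onto $\mathcal O(\Sigma)$. The kernel of the restriction $\mathcal O\to\mathcal O(\Sigma)$ is $p_1\mathcal E$. Hence
$$\sigma(\zeta,\ell,\varphi)=p_1\zeta+(\ell_\alpha F_\alpha+\varphi_\alpha XF_\alpha)|_{q=0},$$
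computed for $\mathbf u_*$, is an isomorphism $\mathcal E\oplus Z\to\mathcal O$.

In (3.2), take $\tilde F=I\zeta$ and let $(\ell,\varphi)$ be $Z$-valued. Then
$$X\tilde F=Y_p(q^1)\,\zeta+\sum_{j\ne1}Y_p(q^j)\,\partial_jI\zeta+(Q-f)\cdot\partial_pI\zeta,$$
and $Y_p(q^1)=p_1$ at $q=0$. All coefficients in (3.2) are polynomials in $\mathbf u$ and its derivatives of order at most $2$, with fixed analytic coefficients.

By (3.4), the resulting operator on $(\zeta,\ell,\varphi)$ differs from $\sigma$ by an operator of norm at most $C_0(\theta+\rho+\kappa)$. Here $C_0$ is independent of $\theta$, $\kappa\le1$ and small $\rho$. For small $\theta,\rho_0,\kappa$, a Neumann series gives a uniformly bounded inverse. This inverse preserves the order of vanishing at $0$.

Now define $\delta$ by (3.1). This costs one derivative, and the norm $\|\cdot\|'$ costs two more. ∎

**Proposition 3.2.** *If an analytic, positive, regular pair satisfies $\mathcal M=O(|q|^3)$, then $\mathcal M=0$ has an analytic positive solution.*

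*Proof.* A Newton step replaces $\mathbf u$ by $\mathbf u+\delta$, where $\mathcal M'(\mathbf u)\delta=-\mathcal M(\mathbf u)$. The new error is a sum of terms at least quadratic in $\delta F$, its first derivatives, and $\delta A$.

If $\mathcal M(\mathbf u)=O(|q|^N)$ with $N\ge3$, the new error is therefore $O(|q|^{2N-2})$. The step changes neither the 2-jet of $F$ nor the 1-jet of $A$, so it preserves positivity and regularity. After three steps we have an analytic, positive, regular pair $\mathbf u_*$ with error $O(|q|^{10})$.

Apply Lemma 3.1 to $\mathbf u_*$. Iterate from $\mathbf u_0=\mathbf u_*$ with the radii $\rho_j=\frac\rho2(1+2^{-j})$, and put $E_j=\|\mathcal M(\mathbf u_j)\|_{\rho_j}$. As long as the iterates stay within $\kappa$ of $\mathbf u_*$, the corrections $\delta_j$ satisfy
$$\|\delta_j\|'_{\rho_{j+1}}\le C_1\rho^{-3}2^{3j}E_j,\qquad E_{j+1}\le C_1\rho^{-6}2^{6j}E_j^2,$$
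with $C_1$ independent of $j$ and $\rho$.

Set $\gamma_j=C_1\rho^{-6}2^{6j+6}E_j$. Then $\gamma_{j+1}\le\gamma_j^2$ and $\|\delta_j\|'_{\rho_{j+1}}\le\rho^3\gamma_j$. Also $\gamma_0=O(\rho^4)$.

For small $\rho$ we have $\gamma_0\le\frac12$, and the norms of the corrections sum to at most $\rho^3\le\kappa$. The iteration therefore continues indefinitely and converges in $\|\cdot\|'_{\rho/2}$. The limit solves $\mathcal M=0$ and has the same 2-jet of $F$ as $\mathbf u_*$. ∎

## 4 Existence of solutions

### 4.1 Solutions to third order

We need one elementary fact:

(∗) For $j\le2$, the operator $p\cdot\partial_x$ maps polynomials of bidegree $(j+1,2)$ in $(x,p)$ onto those of bidegree $(j,3)$.

Indeed, it is the raising operator of the $\mathfrak{sl}_2$ generated with $x\cdot\partial_p$, and the source has weight $1-j\ge-1$.

**Lemma 4.1.** *Let $(P,G)$ be controllable, with $\operatorname{rank}G\ge s-1$. There is a hyperplane $\Sigma$ such that the $B_\alpha|_\Sigma$ span $\Sigma^*$. Moreover, for any quadratic forms $r_\alpha(p)$ there is a positive polynomial pair of degree at most $3$ with $\mathcal M=O(|q|^3)$ and*
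$$F_\alpha|_{q=0}=r_\alpha,\qquad XF_\alpha|_{q=0}=c_\alpha+B_\alpha,$$
*where the $c_\alpha$ are cubic forms.*

*Proof.* Start from Lemma 2.3. The $B_\alpha$ span a space of dimension at least $s-1$. After a constant rotation of the $e_a$, this space contains $p_2,\dots,p_s$. Take $\Sigma=\{p_1=0\}$.

*Choice of $k_1$.* In the coordinates $(x,t)$, the equation $\mathcal K_0=0$ prescribes $p\cdot\partial_xk_1$. It is solvable by (∗). The derivatives $\partial_{t_\alpha}k_1$ remain free, and we choose them so that $F_\alpha|_{q=0}=r_\alpha$.

*Choice of $U_3$ and $A_1$.* Let $\tau_\alpha=\partial_{t_\alpha}U_2$. Then $(x,\tau)$ are linear coordinates and $Y_p(0)\tau_\alpha=B_\alpha(p)$. The equation $\mathcal P_2=0$ reads
$$Y_p(0)U_3+(A_1p)_\alpha\tau_\alpha=h(x,\tau,p),$$
where $h$ is known, quadratic in $(x,\tau)$ and linear in $p$.

Take $U_3=\psi(x)+\tau_\alpha\psi_\alpha(x)$. At $\tau=0$ the equation becomes
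$$p\cdot\partial_x\psi+B_\alpha(p)\psi_\alpha=h(x,0,p).$$
Choose $\psi$ to match the coefficient of $p_1$, and then choose the $\psi_\alpha$ to match the others. The remaining error vanishes at $\tau=0$, so it is absorbed by $A_1$.

*Choice of $k_2$ and $k_3$.* The equations $\mathcal K_1=0$ and $\mathcal K_2=0$ successively prescribe $p\cdot\partial_xk_2$ and $p\cdot\partial_xk_3$. They are solvable by (∗), with $t$ as a parameter. These terms change $\mathcal P$ only by $O(|q|^3)$.

Finally, $f(0)=0$, so the linear part of $XF_\alpha|_{q=0}$ is $Y_pe_\alpha U(0)=B_\alpha(p)$. ∎

### 4.2 Regularity

We use the theorem of Hochster and Laksov [15]. For generic quadratic forms $r_1,\dots,r_m$ in $d$ variables, their products with linear forms span a space of dimension $\min\{md,\binom{d+2}3\}$. The condition is Zariski open, so it is met by real forms.

Choose the $r_\alpha|_\Sigma$ in this way, and put $\mu=(s-1)s(s+1)/6$. The quotient $W$ of the cubic forms on $\Sigma$ by the products $\ell_\alpha r_\alpha$ has dimension $\max\{0,\mu-m(s-1)\}$. The space
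$$\mathcal N=\{\varphi:\varphi_\alpha B_\alpha|_\Sigma=0\}$$
has dimension $m-s+1$. The pair of Lemma 4.1 is regular provided that
$$\mathcal N\to W,\quad\varphi\mapsto\varphi_\alpha c_\alpha|_\Sigma,\quad\text{is onto.} \tag{4.1}$$

*Proof of Theorem 1.1.* If $6m\ge s(s+1)$, then $W=0$ and (4.1) holds. Propositions 3.2 and 2.1 now apply. If $s\le2$, this inequality is automatic, and controllability gives $\operatorname{rank}G\ge1\ge s-1$. ∎

*Proof of Theorem 1.2(1).* The hypothesis is equivalent to $ms\ge\mu+s-1$. It implies $m\ge s-1$, since $s^2+s+6\ge6s$ for integer $s$. It also gives $\dim\mathcal N\ge\dim W$.

Consider the 3-jets of systems in the given class that admit a positive, regular, polynomial pair of degree at most $3$ with $\mathcal M=O(|q|^3)$. They form a semialgebraic set, by the Tarski–Seidenberg theorem [4]. Its complement is nowhere dense as soon as the set itself is dense. By Propositions 3.2 and 2.1, it therefore suffices to prove density.

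After a small change of $d^2V(0)$, we may assume that $(P,G)$ is controllable and $\operatorname{rank}G\ge s-1$. Construct a pair as above.

Now keep $V$, the $T_{ijk}$ and the $e_a$ fixed. Replace $e_\alpha$ by $e_\alpha+\varepsilon_\alpha(x)\cdot\partial_x$, where the $\varepsilon_\alpha:\mathbb R^s\to\mathbb R^s$ are homogeneous quadratic. This does not affect the equations for $k_0,k_1,U_2,U_3,A_0,A_1$. Computing the Lie brackets shows that $Kp\cdot Q(p,v)$ changes by
$$-v_\alpha\,p\cdot(\partial_{K_0p}\varepsilon_\alpha)(x)+O(|q|^2),$$
where $\partial_u$ denotes the derivative in $x$ along $u$.

By (∗), we can restore $\mathcal K_1=0$ by adding to $k_2$ a term that depends only on $(x,p)$. We then choose $k_3$ anew. The function $F_\alpha$ changes by $-p\cdot(\partial_{K_0p}\varepsilon_\alpha)(x)+O(|q|^2)$. So $r_\alpha$ and $B_\alpha$ are unchanged, while $c_\alpha$ changes by
$$-p_a\,\big(p\cdot E_{\alpha a}K_0p\big),$$
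where $E_{\alpha a}$ is the Hessian of the $a$-th component of $\varepsilon_\alpha$.

Since $K_0>0$, the map $E\mapsto EK_0+K_0E$ is a bijection of the symmetric matrices. Thus $\varepsilon\mapsto(c_\alpha)$ is an affine surjection onto the $m$-tuples of cubic forms. As $\dim\mathcal N\ge\dim W$, condition (4.1) holds on a nonempty Zariski open set of $\varepsilon$. In particular it holds for arbitrarily small $\varepsilon$. ∎

## 5 Obstructions

We compare the number of unknown functions,
$$N=ms+\tfrac12s(s+1)+1,$$
with the number of independent equations. Independence has to be checked at every possible solution.

Let $d_j$ be the dimension of the space of homogeneous polynomials of degree $j$ in $q$. Write $\hat p=(K_0p,0)$ and $w=(p,A_0p)$, regarded as vectors of $\mathbb R^n$.

**Lemma 5.1.** *Suppose that $P<0$, $s\ge2$, and that a positive pair satisfies $\mathcal P_1=0$. Then:*

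1. *Variations of $T$ that are homogeneous of degree $j$ act on $\mathcal K_j$ with rank $\frac16s(s+1)(s+2)\,d_j$.*
2. *Variations of the frame and of $k$ that are homogeneous of degree $j+1$ act on $\mathcal K_j$ with rank at least $s^2d_j$.*

*Proof.* First, $\ker A_0$ contains no eigenvector of $K_0$. Indeed, if $p\ne0$, $A_0p=0$ and $K_0p=\lambda p$, then $\mathcal P_1=0$ gives the contradiction
$$0<d^2U(0)(w,w)=\lambda\,p\cdot Pp<0 .$$

(1) We claim that the forms $\beta(\hat p,w)$, with $\beta$ skew, span all quadratic forms in $p$. Let $S$ be a symmetric matrix that annihilates them. Then
$$\begin{pmatrix}K_0S&K_0SA_0^T\\0&0\end{pmatrix}$$
is symmetric, so $K_0S=SK_0$ and $A_0S=0$. The range of $S$ is thus a $K_0$-invariant subspace of $\ker A_0$. Hence $S=0$, proving the claim.

Since $\delta\mathcal K_j=-\delta T(\hat p,w,w)$, variations of the form $\chi(q)\,\beta\otimes\lambda$, with $\lambda$ a covector, span the whole target.

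(2) Let $\delta e_i=\varepsilon(q)e_i(0)$, where $\varepsilon$ is an $n\times n$ matrix. Then
$$\delta\mathcal K_j=\partial_w\delta k-\langle(\partial_{\hat p}\varepsilon)w,w\rangle+\langle(\partial_w\varepsilon)\hat p,w\rangle .$$
This is a first-order operator with constant coefficients. The image of its symbol at a covector $\xi$ consists of the cubic forms in the ideal generated by the linear forms $\xi(w)$ and $\xi(\hat p)$.

Write $\xi=(\xi',\xi'')$. We know that $A_0\ne0$, so we can choose $\xi''$ with $A_0^T\xi''\ne0$. Next choose $\xi'$ with $K_0\xi'$ not parallel to $A_0^T\xi''$. After scaling $\xi''$ by a large factor, the two linear forms are independent. The symbol then has rank $s(s+1)-s=s^2$.

Take linear coordinates with $\xi=dq^1$, and select an invertible $s^2\times s^2$ block of the symbol. The corresponding operator has the form $\partial_1+\sum_{i>1}L_i\partial_i$. It maps homogeneous polynomials of degree $j+1$ onto those of degree $j$, as one sees by solving in increasing powers of $q^1$. ∎

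*Proof of Theorem 1.2(2) and (3).* Both hypotheses force $s\ge3$. Put $R=\frac16s(s+1)(s+2)$ in case 2 and $R=s^2$ in case 3. In each case the hypothesis is exactly
$$R+s>N .$$

Let $\mathcal A$ be the manifold of $(r+2)$-jets of systems in the class with $P<0$. Let $\mathcal U$ be the manifold of $(r+2)$-jets of positive pairs. Consider the smooth semialgebraic map
$$\Theta=(\mathcal K_j,\mathcal P_{j+1})_{0\le j\le r}$$
on $\mathcal A\times\mathcal U$. We call $(\mathcal K_j,\mathcal P_{j+1})$ its component of level $j$. We estimate the rank of $d\Theta$ at an arbitrary zero.

The variations in Lemma 5.1 do not affect the levels below $j$. Since $dU(0)=dV(0)=0$, they do not affect $\mathcal P_{j+1}$ either.

A homogeneous variation of $A$ of degree $j$ also leaves the lower levels unchanged. It changes $\mathcal P_{j+1}$ by $(\delta A\,p)_\alpha\tau_\alpha$, where $\tau_\alpha$ is the linear part of $e_\alpha U$. Positivity gives $\tau_\alpha\ne0$, so this action has rank at least $s\,d_j$.

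By this triangular structure, $d\Theta$ has rank at least $(R+s)\binom{n+r}n$ at every zero. Therefore
$$\dim\Theta^{-1}(0)\le\dim\mathcal A+N\binom{n+r+2}n-(R+s)\binom{n+r}n .$$
For large $r$, the right-hand side is less than $\dim\mathcal A$.

The projection of $\Theta^{-1}(0)$ to $\mathcal A$ is then semialgebraic of positive codimension, so its closure is nowhere dense [4]. By Proposition 2.1, it contains the jet of every shapable system with $P<0$ in the class. ∎

## 6 Energy shaping with rotors

We prove Theorem 1.3 in two steps. We first find a conserved function that need not be quadratic in $p$. We then realise it as the result of eliminating rotors from a mechanical energy.

### 6.1 A periodic feedback

**Lemma 6.1.** *For an analytic, linearly controllable system there is an analytic feedback $v=\chi(q,p)$, odd in $p$, for which (2.1) has an analytic first integral $\Phi$. This integral is even in $p$ and equals $k_0+U_2$ up to terms of order three in $(q,p)$.*

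*Proof.* Put $\xi=(q,p)$ and $v=A_0p+\tilde v$, with $A_0$ as in Lemma 2.3. The linearisation of (2.1) has the form $\dot\xi=L\xi+b\tilde v$, and it is controllable by the Hautus test. For $\tilde v=0$ it reads
$$\dot x=p,\qquad\dot t=0,\qquad\dot p=-(P+GA_0)x-Gt .$$
Hence $e^{2\pi L}$ is the identity.

Use the inner product defined by $k_0+U_2$. Then $L$ is skew, the involution $\iota(q,p)=(q,-p)$ is orthogonal, $\iota L=-L\iota$ and $\iota b=b$.

Couple (2.1) to an auxiliary variable $\eta$ by
$$\tilde v=b^T\eta,\qquad\dot\eta=L\eta .$$
The coupled system is reversible under $(\xi,\eta)\mapsto(\iota\xi,-\iota\eta)$. Its time-$2\pi$ map fixes $\eta$. It changes $\xi$ by $\mathcal W\eta$ plus terms of second order, where
$$\mathcal W=\int_0^{2\pi}e^{-\lambda L}bb^Te^{\lambda L}\,d\lambda$$
is the invertible controllability Gramian.

By the implicit function theorem, the fixed points near the origin form an analytic graph $\eta=\eta(\xi)=O(|\xi|^2)$. This graph is invariant under the flow and under the reversal. So $\chi=A_0p+b^T\eta(\xi)$ is odd in $p$, and the closed loop is reversible and $2\pi$-periodic.

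Let $\Phi$ be the average of $k_0+U_2$ over this flow. It is an even first integral. Its quadratic part is $k_0+U_2$, because the linearised flow preserves that function. ∎

### 6.2 The rotor variables

*Proof of Theorem 1.3.* Let the rotor variable $z$ range over the symmetric $s\times s$ matrices. Grouping the factors of each monomial in pairs gives analytic functions $\Psi$ and $A$ with
$$\Phi=\Psi(q,pp^T),\qquad\chi=A(q,pp^T)\,p .$$
Replace $\Psi$ by
$$\Psi-M\Psi^2+\tfrac M4\big((\operatorname{tr}K_0z)^2-\operatorname{tr}(K_0zK_0z)\big).$$
The last term vanishes for $z=pp^T$, so $\Phi$ is replaced by the first integral $\Phi-M\Phi^2$. The part of $\Psi(0,z)$ that is quadratic in $z$ decreases by $\frac M4\operatorname{tr}(K_0zK_0z)$. For large $M$, the Hessian $\Psi_{zz}(0,0)$ is therefore negative definite.

Define
$$F(q,z,p)=\Psi(q,z)+\Psi_z(q,z)\cdot(pp^T-z).$$
This function is $\mathcal E$-valued and has $K(0)=K_0$. Its potential part $\Psi-\Psi_z\cdot z$ is a partial Legendre transform of $\Psi$. Up to terms of order three it equals $U_2(q)-\frac12\Psi_{zz}(0,0)(z,z)$, so it has a nondegenerate minimum. Furthermore,
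$$\partial_zF=\Psi_{zz}\,(pp^T-z). \tag{6.1}$$

Let $X$ be the vector field of Section 2 built from $A(q,z)$, with $z$ held fixed, and put $R=XF$. On $z=pp^T$, the derivatives of $F$ in $q$ and $p$ agree with those of $\Phi$. Hence $R$ vanishes there. We claim that
$$R=\lambda_{ab}(q,z,p)\,(p_ap_b-z_{ab}), \tag{6.2}$$
where the $\lambda_{ab}$ are analytic, symmetric in $a,b$, and linear in $p$.

To prove this, work in the module of $\mathcal O$-valued convergent series in $(q,z)$. Let $\mathcal S$ be the submodule generated by the elements $p_c(p_ap_b-z_{ab})$. Modulo $\mathcal S$ we have
$$z_{ab}p_c\equiv p_ap_bp_c\equiv z_{ac}p_b .$$
Thus $R$ is congruent to a series $R'$ that is linear in $p$. Moreover, two monomials $q^\nu z_{a_1b_1}\cdots z_{a_lb_l}p_c$ are congruent whenever they agree after the substitution $z=pp^T$.

Since $R'$ vanishes under this substitution, each of its components that is homogeneous in $q$ and in $z$ belongs to $\mathcal S$. Krull's intersection theorem gives $R'\in\mathcal S$, which proves (6.2).

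Extend the constraint $v=Ap$ to the rotors by $\dot z=-\Psi_{zz}^{-1}\lambda$, which is linear in $p$. By (6.1) and (6.2),
$$XF+\dot z\cdot\partial_zF=0 .$$
The rotors do not enter $f$ or $Q$, so this is the equation $\mathcal M=0$ for the enlarged system. Proposition 2.1 completes the proof. ∎

## 7 Example: the double pendulum on a cart

Consider a planar double pendulum with point masses $m_1,m_2$ and lengths $l_1,l_2$, mounted on a cart on which the only control force acts. Here $s=2$ and $m=1$.

Let $\vartheta\in\mathbb R^2$ be the angles from the upward vertical and $y$ the position of the cart. The linearised unactuated equations are
$$\mathbb M\ddot\vartheta+\beta\ddot y=g\operatorname{diag}(\beta)\,\vartheta,\qquad\beta=\big((m_1+m_2)l_1,\;m_2l_2\big)^T,$$
and the first column of the mass matrix $\mathbb M$ is $l_1\beta$.

An uncontrollable mode would give $\xi\ne0$ and $\lambda$ with
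$$\xi^T(\lambda\mathbb M-g\operatorname{diag}\beta)=0,\qquad\lambda\,\xi^T\beta=0 .$$
The first column forces $\xi_1=0$. If $\lambda\ne0$, the second condition gives $\xi_2=0$. If $\lambda=0$, the first condition does. So the system is linearly controllable.

By Theorem 1.1, the upright equilibrium can be stabilised by energy shaping for all values of the masses and lengths.
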